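\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\ot}{\otimes}

\title{Independence preserving laws for the\\ $A^{(1)}_{n-1}$ $R$ matrices of symmetric tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The pairs of independent random vectors that remain independent under the geometric $R$ matrix of type $A^{(1)}_{n-1}$ are classified for every $n\ge2$, with no assumption on densities, supports or moments. They are built from conditioned gamma laws, from periodic repetitions of these, or from laws carried by a line. This is a converse to the Burke property of the discrete periodic Pitman transform. All i.i.d.\ invariant measures of the associated lattice system are found, and those of fixed level are shown to be Bernoulli in time. For the combinatorial $R$ matrix with $n\ge3$ and unequal capacities, the only independence preserving laws of full support are exponential in the weight.
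\end{abstract}

\section{Introduction}

The discrete KdV equation is generated by the map
\begin{equation}\label{eq:dkdv}
(u,v)\mapsto\Bigl(v\,\frac{1+buv}{1+auv},\;u\,\frac{1+auv}{1+buv}\Bigr),\qquad a\neq b .
\end{equation}
Croydon and Sasada \cite{CS1} observed that the i.i.d.\ invariant measures of such a lattice equation come from independent inputs whose outputs are again independent. They found that generalized inverse Gaussian (GIG) laws have this \emph{independence preserving property} for (\ref{eq:dkdv}), and conjectured that no other nondegenerate laws do. The case $b=0$ is the Matsumoto--Yor property, whose converse is in \cite{LW1}. The conjecture was proved by Bao and Noack \cite{BN} for smooth densities and by Letac and Weso{\l}owski \cite{LW2} in general.

The characterization problem has since been solved for several other maps. Sasada and Uozumi \cite{SU} showed that a hierarchy of quadrirational Yang--Baxter maps preserves independence, and the corresponding laws were determined in \cite{KW,KLPW}. Gyotoku \cite{G} gave a uniform treatment of such maps of two real variables, for positive continuous densities. A version of (\ref{eq:dkdv}) on positive definite matrices was studied in \cite{LPW}. The box-ball system with one kind of ball and arbitrary capacities was treated in \cite{CS2}.

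From the viewpoint of integrable systems, (\ref{eq:dkdv}) is the case $n=2$ of the \emph{geometric $R$ matrix} of type $A^{(1)}_{n-1}$, a map on pairs of positive $n$-vectors \cite{Y,KNY,LP}. Its ultradiscrete limit is the combinatorial $R$ matrix of symmetric tensors, which drives the box-ball system with $n-1$ kinds of balls \cite{NY,HHIKTT}. In probability the same map is called the discrete periodic Pitman transform. Corwin, Gu and Sorensen \cite{CGS} proved that it has a Burke property, namely that it preserves the independence of suitable gamma vectors. An inhomogeneous version is due to Engel et al.\ \cite{E}. To our knowledge no converse has been available for any $n\ge3$, even for smooth densities.

Here we solve the characterization problem for all $n$ and for arbitrary probability laws. In Section \ref{sec:R} we recall the $R$ matrix and list the solutions. Call the product of the coordinates of a vector its \emph{level}. Up to a rescaling of coordinates there is one type of solution for each divisor $d$ of $n$. For $d\ge2$ it consists of $d$ gamma variables conditioned on their product and repeated periodically. In the remaining type the vector is a function of its level and moves on a line. In each case the law of the level is arbitrary.

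In Section \ref{sec:main} we prove that the list is complete (Theorem \ref{th:main}). We use the extended Laplace transforms introduced for $n=2$ in \cite{LW2}. Their ratios satisfy the equations that define the $R$ matrix, as do the ratios of discrete KP tau functions in \cite{HHIKTT}. Since $R$ preserves levels, the logarithm of a quotient of two such transforms is harmonic for a random walk on $\Z^n$. A Liouville theorem makes it affine, and this gives the unknown laws a continuous group of symmetries. A dimension count then identifies their supports, singular or not. The case of random levels appears to be new also for $n=2$.

In Section \ref{sec:lattice} we determine the i.i.d.\ invariant measures of the lattice system generated by $R$ and describe their ergodic behaviour. In Section \ref{sec:comb} we solve the corresponding problem for the combinatorial $R$ matrix and the box-ball system, for laws of full support. The results are collected in Section \ref{sec:summary}. The proofs of Proposition \ref{pr:stein} and Theorem \ref{th:comb} are placed in Appendices \ref{app:a} and \ref{app:b}.

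\section{Product measures from the geometric $R$ matrix}\label{sec:R}

\subsection{The $R$ matrix}

Fix $n\ge2$. Indices of vectors belong to $\Z_n=\Z/n\Z$. Products and quotients of vectors are taken componentwise, $e_i$ is the $i$th unit vector, and $\one=(1,\dots,1)$. Put
\[
B=(0,\infty)^n,\qquad \ell(x)=x_1\cdots x_n,\qquad B_a=\{x\in B\mid \ell(x)=a\}.
\]
We call $\ell(x)$ the level of $x$. We write $x^m=\prod_i x_i^{m_i}$, and $\lambda^-$ for the vector with $\lambda^-_i=\lambda_{i-1}$. Haar measure on $B_a$ means Lebesgue measure in the coordinates $\log x_i$.

Let $\Lambda=\sum_{i<n}E_{i,i+1}+zE_{n,1}$ and $M(x;z)=\operatorname{diag}(x)-\Lambda$, so that $\det M(x;z)=\ell(x)-z$. The identity $M(x;z)M(y;z)=M(y';z)M(x';z)$ in $z$ is equivalent to
\begin{equation}\label{eq:E}
x_iy_i=y'_ix'_i,\qquad x_i+y_{i+1}=y'_i+x'_{i+1}\qquad(i\in\Z_n).
\end{equation}
The geometric $R$ matrix is the map $R(x,y)=(y',x')$ of $B\times B$ given by
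\begin{equation}\label{eq:R}
y'_i=y_i\frac{\kappa_{i-1}}{\kappa_i},\qquad x'_i=x_i\frac{\kappa_i}{\kappa_{i-1}},\qquad
\kappa_i=\sum_{j=0}^{n-1}\ \prod_{s=0}^{j-1}y_{i-s}\prod_{s=j+1}^{n-1}x_{i-s}.
\end{equation}
The next fact is well known \cite{Y,KNY,LP}. We give the proof because its formulas are needed later.

\begin{proposition}\label{pr:R}
For given $x,y\in B$, the solutions of (\ref{eq:E}) are $(y',x')=R(x,y)$ and $(y',x')=(x,y)$. They coincide if $\ell(x)=\ell(y)$. Thus $R(x,y)$ is the unique solution with $\ell(x')=\ell(x)$, and $R$ is an involution.
\end{proposition}

\begin{proof}
Set
\begin{equation}\label{eq:w}
w_i=x_i-y'_i=x'_{i+1}-y_{i+1}.
\end{equation}
The first equation in (\ref{eq:E}) becomes $w_{i-1}x_i-w_iy_i=w_iw_{i-1}$. If one $w_i$ vanishes then all do. Otherwise $p=1/w$ satisfies
\begin{equation}\label{eq:p}
x_ip_i-y_ip_{i-1}=1,
\end{equation}
and iteration around $\Z_n$ gives $(\ell(x)-\ell(y))p_i=\kappa_i$. This is impossible for equal levels. For unequal levels it does solve (\ref{eq:p}), by the telescoping identity
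\begin{equation}\label{eq:kappa}
x_i\kappa_i-y_i\kappa_{i-1}=\ell(x)-\ell(y),
\end{equation}
and it leads to (\ref{eq:R}). For equal levels, (\ref{eq:kappa}) shows that $R(x,y)=(x,y)$.
\end{proof}

By uniqueness, if $R(\xi,\eta)=(\eta',\xi')$ and $\lambda\in B$, then
\begin{equation}\label{eq:gauge}
R(\xi/\lambda,\ \eta/\lambda^-)=(\eta'/\lambda,\ \xi'/\lambda^-).
\end{equation}

\begin{example}
Let $n=2$, $x=(1/u,au)$ and $y=(1/v,bv)$. Then $(1/x'_1,1/y'_1)$ is the image of $(u,v)$ under (\ref{eq:dkdv}). For general $n$, the substitution $x_i=e^{-X_{1,-i}}$, $y_i=e^{-X_{2,-i}}$ turns $R$ into the periodic Pitman transform in the form used in \cite{E}.
\end{example}

\subsection{Gamma and linear families}

A \emph{family} is a collection $(\gamma_a)_{a>0}$ of probability measures, with $\gamma_a$ on $B_a$, of one of the following two kinds.
\begin{itemize}
\item \emph{Gamma family.} Fix a divisor $d\ge2$ of $n$ and $\alpha\in\R^d$. Let $(z_1,\dots,z_d)$ have density proportional to $\prod_{k=1}^dz_k^{\alpha_k}e^{-z_k}$ with respect to Haar measure on $\{z_1\cdots z_d=a^{d/n}\}$. Then $\gamma_a$ is the law of $(z_1,\dots,z_d,z_1,\dots,z_d,\dots)\in B_a$.
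\item \emph{Linear family.} Fix $\alpha\in\R^n$. Then $\gamma_a$ is the point mass at the unique point of $B_a$ on the line $\alpha+\R\one$.
\end{itemize}
Given a family and $\lambda\in B$, let $\xi$ have law $\gamma_{a\ell(\lambda)}$ and put
\[
P_a=\text{law of }\xi/\lambda,\qquad Q_a=\text{law of }\xi/\lambda^- .
\]
Both are measures on $B_a$. We call the collection $(P_a,Q_a)_{a>0}$ a \emph{system}.

\begin{example}
For $n=d=2$, the first coordinate has a GIG law under $P_a$ and under $Q_a$. For $d=n$, a vector of independent gamma variables with shapes $\alpha_i+s>0$ and rate one is a mixture of the $\gamma_a$. For $n=4$ and $d=2$, the measure $P_a$ lives on a curve in the three-dimensional space $B_a$.
\end{example}

\begin{lemma}\label{le:unique}
A system is determined by the pair $(P_a,Q_a)$ for any one value of $a$. If $P_a=Q_a$ for some $a$, then $\lambda$ is a multiple of $\one$.
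\end{lemma}

\begin{proof}
In the gamma case the support of $P_a$ determines $d$ and the ratios $\lambda_{i+d}/\lambda_i$. On the support, the logarithm of the density is $\sum_{k=1}^d(\alpha_k\log x_k-\lambda_kx_k)$ plus a constant, and $x_1\cdots x_d$ is fixed. As $d\ge2$, this determines $\lambda_1,\dots,\lambda_d$, and it determines $\alpha$ up to a common shift, which does not change the family. In the same way $Q_a$ determines $\lambda^-$.

In the linear case $P_a$ and $Q_a$ are point masses, at $x$ and $x'$ say, and $x'/x=\lambda/\lambda^-$. This gives $\lambda$ up to a factor, and the line is $\lambda x+\R\one$. The factor does not affect the system.
\end{proof}

For gamma families with $d=n$, the next statement is the Burke property of \cite{CGS,E}, conditioned on the levels.

\begin{proposition}\label{pr:burke}
For every system and all $a,b>0$, the map $R$ sends $P_a\ot Q_b$ to $P_b\ot Q_a$.
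\end{proposition}

\begin{proof}
By (\ref{eq:gauge}) we may take $\lambda=\one$, and by Proposition \ref{pr:R} we may assume $a>b$. For linear families, (\ref{eq:E}) shows that $R(\alpha+s\one,\alpha+t\one)=(\alpha+t\one,\alpha+s\one)$.

On $d$-periodic vectors $R$ acts as the $R$ matrix of size $d$, again by uniqueness. So for gamma families we may take $d=n$. The function $(xy)^\alpha e^{-\sum_i(x_i+y_i)}$ is invariant by (\ref{eq:E}). It remains to see that $R$ preserves Haar measure. By (\ref{eq:p}), the region $\ell(x)>\ell(y)$ is parametrized by $(s,p)\in B\times B$ through
\[
x=(\one+s)/p,\quad y=s/p^-,\quad x'=(\one+s)/p^-,\quad y'=s/p .
\]
Let $D=\operatorname{diag}(s_i/(1+s_i))$ and let $S$ be the cyclic shift matrix. In logarithmic coordinates, the Jacobians of $(x,y)$ and $(x',y')$ with respect to $(s,p)$ have absolute values $|\det(I-DS)|$ and $|\det(D-S)|$. Both equal $1-\det D$. Since $R$ only exchanges the levels, its restriction $B_a\times B_b\to B_b\times B_a$ also has Jacobian $\pm1$.
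\end{proof}

\section{Independence as a characterization of the families}\label{sec:main}

In Sections \ref{ss:tau} and \ref{ss:fixed} we fix $a\ne b$ and make the following assumption.
\begin{equation}\label{eq:IP}
\begin{gathered}
X\in B_a\text{ and }Y\in B_b\text{ are independent random vectors,}\\
\text{and the two components of }(Y',X')=R(X,Y)\text{ are independent.}
\end{gathered}
\end{equation}

\subsection{Tau functions}\label{ss:tau}

For $m\in\R^n$ and $t\in B$ define
\begin{align*}
\tau_X(m,t)&=\E\bigl[X^me^{-t\cdot X}\bigr],&\tau_Y(m,t)&=\E\bigl[Y^me^{-t^-\cdot Y}\bigr],\\
\tau_{Y'}(m,t)&=\E\bigl[Y'^me^{-t\cdot Y'}\bigr],&\tau_{X'}(m,t)&=\E\bigl[X'^me^{-t^-\cdot X'}\bigr].
\end{align*}
On a fixed level, the reciprocal of a coordinate is a constant times the product of the others. Hence these functions are finite, positive and real analytic on $\R^n\times B$. By (\ref{eq:E}) and (\ref{eq:IP}),
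\begin{equation}\label{eq:tau}
\tau_X\tau_Y=\tau_{Y'}\tau_{X'} .
\end{equation}
For $Z\in\{X,Y,Y',X'\}$ define $u^Z(m,t)\in B$ by $u^Z_i=\tau_Z(m+e_i,t)/\tau_Z(m,t)$. This is the mean of $Z$ under the law reweighted by the integrand of $\tau_Z$.

\begin{lemma}\label{le:means}
The vectors $(x,y,y',x')=(u^X,u^Y,u^{Y'},u^{X'})$ satisfy (\ref{eq:E}). For fixed $t$ there is a constant $C_0$ such that
\[
|\log u^Z_i(m,t)|\le C_0\log(2+|m|)\qquad(m\in\Z_{\ge0}^n,\ |m|=m_1+\dots+m_n).
\]
\end{lemma}

\begin{proof}
Dividing (\ref{eq:tau}) at $m+e_i$ by (\ref{eq:tau}) at $m$ gives the first equation in (\ref{eq:E}). The logarithmic derivative of (\ref{eq:tau}) in $t_i$ gives the second.

We prove the bound for $Z=X$, the other cases being the same. Jensen's inequality gives $\exp(t\cdot u^X/2)\le\tau_X(m,t/2)/\tau_X(m,t)$. The numerator is at most $\sup_x x^me^{-t\cdot x/2}\le(C_1(1+|m|))^{|m|}$. The denominator is at least $C_2^{1+|m|}$ with $C_2>0$, as one sees by restricting to a compact set of positive probability. Hence $u^X_i\le C_3(2+|m|)^2$. H\"older's inequality gives $\ell(u^X)\ge a$, and the lower bound follows.
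\end{proof}

We need a Liouville theorem of a standard kind.

\begin{lemma}\label{le:liouville}
Let $g:\Z_{\ge0}^n\to\R$ satisfy $g(m)=\frac1n\sum_ig(m+e_i)$ and $|g(m)|\le C_0\log(2+|m|)$. Then $g$ is constant.
\end{lemma}

\begin{proof}
Let $S$ be the sum of $k$ independent vectors, each uniform on $\{e_1,\dots,e_n\}$. Given $S$, the first of them equals $e_i$ with probability $S_i/k$. The mean value property therefore gives $g(m+e_i)=\frac nk\E[S_i\,g(m+S)]$. For $i\ne j$ we have $\E(S_i-S_j)^2=2k/n$, so
\[
|g(m+e_i)-g(m+e_j)|\le C_0\sqrt{2n/k}\,\log(2+|m|+k).
\]
Let $k\to\infty$. The numbers $g(m+e_i)$ are all equal, and so they equal their mean $g(m)$.
\end{proof}

\begin{proposition}\label{pr:affine}
There are real analytic functions $\rho:B\to(0,\infty)$ and $r:B\to B_1$ such that
\begin{equation}\label{eq:affine}
\frac{\tau_{X'}(m,t)}{\tau_X(m,t)}=\frac{\tau_Y(m,t)}{\tau_{Y'}(m,t)}=\rho(t)\,r(t)^m\qquad(m\in\Z^n_{\ge0},\ t\in B).
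\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{le:means} and Proposition \ref{pr:R}, the product
\[
\bigl(\ell(u^X)-\ell(u^{X'})\bigr)\bigl(\ell(u^X)-\ell(u^{Y'})\bigr)
\]
vanishes on $\R^n\times B$. By analyticity one factor vanishes identically. So $\ell(u^Z)\equiv\ell(u^X)$ for some $Z\in\{X',Y'\}$. Fix $t$ and put $h(m)=\log(\tau_Z/\tau_X)$. The equality of levels says that
\[
\sum_i\bigl(h(m+e_i)-h(m)\bigr)=0 .
\]
Thus $h$ has the mean value property, and so does $h(m+e_j)-h(m)=\log(u^Z_j/u^X_j)$. By Lemmas \ref{le:means} and \ref{le:liouville}, this difference is a constant $\log r_j(t)$ on $\Z^n_{\ge0}$. The last display gives $\ell(r(t))=1$.

In particular $h(\one)=h(0)$. On the other hand $h(\one)-h(0)=\log(\ell(Z)/a)$. As $\ell(Y')=b\neq a$, we must have $Z=X'$. The formula for $\tau_Y/\tau_{Y'}$ follows from (\ref{eq:tau}). Finally $\rho$ and $r$ are analytic, being ratios of tau functions.
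\end{proof}

\subsection{Classification; fixed levels}\label{ss:fixed}

Choose $\lambda\in B$ with $r(\one)=\lambda/\lambda^-$. This is possible because $\ell(r(\one))=1$. Let $\hat\E$ denote expectation under the probability whose density is proportional to
\[
e^{-\sum_i(X_i+Y_i)}=e^{-\sum_i(Y'_i+X'_i)}.
\]
Both independence relations in (\ref{eq:IP}) hold under $\hat\E$. Put
\[
\xi=\lambda X,\quad\eta=\lambda^-Y,\quad\eta'=\lambda Y',\quad\xi'=\lambda^-X' .
\]
Then $R(\xi,\eta)=(\eta',\xi')$ by (\ref{eq:gauge}). Under $\hat\E$ the four vectors have finite exponential moments of small order, so their laws are determined by their moments. Thus (\ref{eq:affine}) at $t=\one$ says that
\begin{equation}\label{eq:samelaw}
\xi'\overset{d}{=}\xi,\qquad\eta'\overset{d}{=}\eta\qquad\text{under }\hat\E .
\end{equation}

Next take the logarithmic derivative of (\ref{eq:affine}) in $t_i$ at $t=\one$. Since $u^{X'}_{i+1}=\lambda_{i+1}u^X_{i+1}/\lambda_i$ there, we obtain
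\[
\lambda_{i+1}u^X_{i+1}-\lambda_iu^X_i=-\lambda_i\Bigl(\partial_i\log\rho+\sum_jm_j\,\partial_i\log r_j\Bigr),
\]
and the same equation holds for $u^{Y'}$. Note that $\sum_j\partial_i\log r_j=0$. The vectors $e_{i+1}-e_i$, $1\le i<n$, form a basis of $H=\{\delta\in\R^n\mid\sum_i\delta_i=0\}$. Hence there are linear maps $C:H\to H$ and $\beta:H\to\R$ such that both $\zeta=\xi$ and $\zeta=\eta'$ satisfy
\begin{equation}\label{eq:stein}
\hat\E\bigl[(\delta\cdot\zeta)\,\zeta^m\bigr]=\bigl(\beta(\delta)+C\delta\cdot m\bigr)\,\hat\E[\zeta^m]\qquad(\delta\in H,\ m\in\Z^n_{\ge0}).
\end{equation}

\begin{proposition}\label{pr:stein}
Let $\zeta$ be a random vector in $B$ of constant level. Suppose that it satisfies (\ref{eq:stein}) and that $\hat\E e^{\epsilon\sum_i\zeta_i}<\infty$ for some $\epsilon>0$. If $C=0$, then $\zeta$ is constant. If $C\ne0$, there are a partition of $\Z_n$ into blocks $I_1,\dots,I_d$ with $d\ge2$, a vector $\alpha\in\R^d$ and a number $\omega$, depending only on $C$ and $\beta$, with the following properties.
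\begin{itemize}
\item[(1)] The support of $\zeta$ is the set of all vectors of the given level that are constant on each block.
\item[(2)] Let $z_k$ be the value on $I_k$. With respect to Lebesgue measure in the coordinates $\log z_k$ on the support, $\zeta$ has density proportional to $\prod_kz_k^{\alpha_k}e^{-\omega|I_k|z_k}$.
\end{itemize}
\end{proposition}

See Appendix \ref{app:a} for the proof. By (\ref{eq:samelaw}), the proposition applies to all of $\xi,\eta,\eta',\xi'$ with the same data.

\begin{lemma}\label{le:blocks}
If $C\neq0$, then $d$ divides $n$ and the blocks are the residue classes modulo $d$.
\end{lemma}

\begin{proof}
Write $i\sim j$ if $i$ and $j$ lie in the same block. Let $\Sigma$ and $\Sigma'$ be the supports of $\xi$ and $\eta$. By independence and continuity, $R$ maps $\Sigma\times\Sigma'$ into $\Sigma'\times\Sigma$. For $(x,y)\in\Sigma\times\Sigma'$, the two expressions in (\ref{eq:w}) show that $w_i=w_j$ whenever $i\sim j$ or $i+1\sim j+1$. Let $d'$ be the number of classes of the equivalence relation generated by these two relations.

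Fix $x$. Then $y\mapsto w/w_1$ is a continuous map from $\Sigma'\cong\R^{d-1}$ to an affine space of dimension $d'-1$. We claim that it is injective. By (\ref{eq:p}) we have $y_i=(x_ip_i-1)/p_{i-1}$, and the $p_i$ have a common sign. Replacing $p$ by $sp$ adds $(1-1/s)/p_{i-1}$ to $y_i$. For $s\ne1$ this moves all coordinates in the same direction and so changes the level. The claim follows.

By invariance of domain $d'\ge d$. Therefore $i+1\sim j+1$ implies $i\sim j$. The partition is then invariant under translations of $\Z_n$, so its blocks are the cosets of a subgroup.
\end{proof}

\begin{proposition}\label{pr:fixed}
Under (\ref{eq:IP}) there is a system such that $X,Y,Y',X'$ have the laws $P_a,Q_b,P_b,Q_a$, respectively.
\end{proposition}

\begin{proof}
If $C=0$, then $X=x$ and $Y=y$ are constant. By (\ref{eq:kappa}), the vectors $\kappa x$ and $\kappa^-y$ lie on a common line parallel to $\one$. So $(X,Y)$ has law $P_a\ot Q_b$ for a linear system with $\kappa$ in the role of $\lambda$, and Proposition \ref{pr:burke} applies.

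Let $C\ne0$, and return from $\hat\E$ to the original probability. For $k\in\Z_d$ put
\[
\theta_k=\frac{\omega n}{d}-\sum_{i\equiv k \bmod d}\frac1{\lambda_i}.
\]
By Proposition \ref{pr:stein} and Lemma \ref{le:blocks}, the vectors $\xi,\eta',\xi',\eta$ are $d$-periodic. On their respective levels they have densities proportional to
\[
\prod_kz_k^{\alpha_k}e^{-\theta_kz_k}\quad\text{for }\xi,\eta',\qquad\qquad
\prod_kz_k^{\alpha_k}e^{-\theta_{k-1}z_k}\quad\text{for }\xi',\eta .
\]

Suppose that $\theta_k\le0$ for some $k$. In the coordinates $\log z$, consider a half-infinite cylinder in the direction $e_k-e_{k+1}$. The exponential factors in the density of $\xi$ are bounded below on it, so finiteness of the mass forces $\alpha_k<\alpha_{k+1}$. The density of $\xi'$ and the direction $e_{k+1}-e_k$ give $\alpha_{k+1}<\alpha_k$ in the same way, a contradiction.

Hence all $\theta_k$ are positive. After replacing $\lambda_i$ by $\theta_i\lambda_i$, the four laws are those of a gamma system.
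\end{proof}

\subsection{Classification; general case}

We now allow the levels to be random. If they agree almost surely, then $R(X,Y)=(X,Y)$ and there is nothing to classify.

\begin{theorem}\label{th:main}
Let $X$ and $Y$ be independent random vectors in $B$ such that $\ell(X)\neq\ell(Y)$ with positive probability, and put $(Y',X')=R(X,Y)$. Then $Y'$ and $X'$ are independent if and only if there are a gamma or linear system and probability measures $\pi,\tilde\pi$ on $(0,\infty)$ such that
\[
X\sim\int P_a\,\pi(da),\qquad Y\sim\int Q_b\,\tilde\pi(db).
\]
In that case $Y'\sim\int P_b\,\tilde\pi(db)$ and $X'\sim\int Q_a\,\pi(da)$.
\end{theorem}

\begin{proof}
Sufficiency and the last assertion follow by integrating Proposition \ref{pr:burke}.

Assume that $Y'$ and $X'$ are independent. Let $\pi$ be the law of $\ell(X)=\ell(X')$ and $\tilde\pi$ that of $\ell(Y)=\ell(Y')$. Let $\mu_a,\mu'_a,\nu_b,\nu'_b$ be the conditional laws of $X,X',Y,Y'$ given their levels. Conditioning on both levels, we find that $R$ sends $\mu_a\ot\nu_b$ to $\nu'_b\ot\mu'_a$ for $\pi\ot\tilde\pi$-almost every $(a,b)$.

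Let $\mathcal S(a)$ be the system with $(P_a,Q_a)=(\mu_a,\mu'_a)$ if there is one, and put $\mathcal S(a)=*$ otherwise. It is well defined by Lemma \ref{le:unique}. Define $\mathcal T(b)$ in the same way from $(\nu'_b,\nu_b)$. For almost every pair with $a\ne b$, Proposition \ref{pr:fixed} gives $\mathcal S(a)=\mathcal T(b)\ne*$. For almost every pair with $a=b$ we have $(\mu_a,\mu'_a)=(\nu'_a,\nu_a)$, because $R$ is then the identity, and so again $\mathcal S(a)=\mathcal T(b)$.

By Fubini's theorem, $\mathcal S$ and $\mathcal T$ are almost everywhere equal to one constant. This constant is not $*$, since the set $a\ne b$ has positive measure.
\end{proof}

\section{Invariant measures of the lattice system}\label{sec:lattice}

\subsection{Time evolution}

Fix $b>0$. A configuration $x=(x_j)_{j\in\Z}$, where each $x_j$ is now a vector in $B$, evolves into $T_bx=(\tilde x_j)$ by means of carriers $v_j\in B_b$:
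\begin{equation}\label{eq:evol}
R(v_j,x_j)=(\tilde x_j,v_{j+1}).
\end{equation}
For $n=2$ and constant $\ell(x_j)$ this is the discrete KdV equation. We first show that the carriers are determined by the configuration.

For $x\in B_a$, the right and left kernels of $M(x;a)$ are spanned by positive vectors $\psi(x)$ and $\psi^*(x)$. The ratios of consecutive entries of either vector give back $x$, so each of $\psi,\psi^*$ identifies $B_a$ with the set of positive rays. Let $A(x;z)$ be the adjugate of $M(x;z)$. With $D=\operatorname{diag}(x)$ one has $A(x;z)=\ell(x)\sum_{j=0}^{n-1}(D^{-1}\Lambda)^jD^{-1}$. All its entries are positive for $z>0$.

\begin{lemma}\label{le:proj}
If $R(x,y)=(y',x')$, then
\[
\psi(x')\propto A(y;\ell(x))\,\psi(x),\qquad\psi^*(y')\propto\psi^*(y)\,A(x;\ell(y)).
\]
\end{lemma}

\begin{proof}
At $z=\ell(x)$ we have $M(x)M(y)\psi(x')=M(y')M(x')\psi(x')=0$, so $M(y)\psi(x')$ is a multiple of $\psi(x)$. If the levels differ, $M(y)$ is invertible and the first formula follows. If they agree, then $x'=y$ and $A(y;z)\psi(x)$ is a nonzero vector in the kernel of $M(y)$. The second formula is proved in the same way at $z=\ell(y)$.
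\end{proof}

By Birkhoff's theorem \cite{Bi}, a matrix with positive entries maps the positive rays into a set of finite diameter in Hilbert's projective metric and is a strict contraction. Both bounds are uniform on compact sets of such matrices.

Suppose that $x_j$ returns to some compact subset of $B$ infinitely often as $j\to-\infty$. This holds almost surely for i.i.d.\ sequences. By Lemma \ref{le:proj}, equation (\ref{eq:evol}) then has exactly one solution. It is the limit, as $N\to\infty$, of the solutions started from arbitrary carriers at $j=-N$. In particular
\begin{equation}\label{eq:past}
v_j\text{ is a measurable function of }(x_i)_{i<j}.
\end{equation}
Since $R(\tilde x_j,v_{j+1})=(v_j,x_j)$, the second formula of the lemma gives likewise
\begin{equation}\label{eq:future}
v_j\text{ is a measurable function of }(\tilde x_i)_{i\ge j},
\end{equation}
provided that $\tilde x_j$ returns to a compact set infinitely often as $j\to+\infty$.

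\subsection{Invariance and ergodicity}

Properties (\ref{eq:past}) and (\ref{eq:future}) allow us to use the detailed balance argument of \cite{CS1}.

\begin{theorem}\label{th:iid}
Let $x$ be i.i.d.\ with marginal law $\mu$ on $B$, and assume $\mu(B_b)<1$. The following are equivalent.
\begin{itemize}
\item[(i)] $T_bx$ is an i.i.d.\ sequence.
\item[(ii)] $T_bx$ has the same law as $x$.
\item[(iii)] For some $\theta>0$, the law of $\theta x_0$ is a mixture $\int\gamma_a\,\pi(da)$ of one gamma or linear family.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). By (\ref{eq:past}), $v_0$ is independent of $x_0$. By (\ref{eq:future}), $v_1$ is independent of $\tilde x_0$. Theorem \ref{th:main} provides a system with $v_0\sim P_b$, $v_1\sim Q_b$ and $\mu$ a mixture of the $Q_a$. Stationarity in $j$ gives $P_b=Q_b$, so $\lambda=\theta\one$ by Lemma \ref{le:unique}. This is (iii).

Assume (iii), and take the system with $\lambda=\theta\one$. Then $R$ sends $P_b\ot\mu$ to $\mu\ot P_b$. Start (\ref{eq:evol}) at $j=-N$ from a carrier of law $P_b$ independent of $x$. By induction on $j$, the outputs $\tilde x_{-N},\dots,\tilde x_j$ and the carrier $v_{j+1}$ are independent, with laws $\mu,\dots,\mu$ and $P_b$. Letting $N\to\infty$ gives (ii) and also $v_0\sim P_b$. Clearly (ii) implies (i).
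\end{proof}

Condition (iii) does not involve $b$, so these measures are invariant under all the $T_b$ at once. Each $\ell(x_j)$ is conserved in time, and so ergodicity can be expected only when the level is fixed. In that case we can exchange the roles of space and time, as was done for box-ball systems in \cite{HHIKTT,CS2} and for ergodicity questions in \cite{CS1}.

\begin{theorem}\label{th:bernoulli}
Take a system with $\lambda=\theta\one$, and let $a\ne b$. Then $T_b$ on $(B_a^\Z,P_a^{\ot\Z})$ is isomorphic to the shift on $(B_b^\Z,P_b^{\ot\Z})$.
\end{theorem}

\begin{proof}
The map $T_b$ preserves the measure, and it is invertible modulo null sets by (\ref{eq:future}). Put $x^t=T_b^tx$ for $t\in\Z$, and let $v^t_j$ be the carriers leading from $x^t$ to $x^{t+1}$.

Fix $s$. By (\ref{eq:past}), the $v_0^t$ with $t\ge s$ are functions of $(x^s_j)_{j<0}$. By (\ref{eq:future}), those with $t<s$ are functions of $(x^s_j)_{j\ge0}$. The two groups are therefore independent for every $s$. Hence $(v^t_0)_{t\in\Z}$ is i.i.d.\ with law $P_b$, and the same is true at every site.

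The map $x\mapsto(v_0^t)_t$ intertwines $T_b$ with the shift, and it remains to invert it. Lemma \ref{le:proj} gives
\[
\psi^*(x_j^{t+1})\propto\psi^*(x_j^t)A(v_j^t;a),\qquad\psi(x^t_{j-1})\propto A(v^t_j;a)\psi(x^{t+1}_{j-1}).
\]
By Birkhoff's theorem in the time direction, $(v_j^t)_t$ almost surely determines $(x^t_j)_t$ and $(x^t_{j-1})_t$. By (\ref{eq:evol}) it then determines $(v^t_{j\pm1})_t$. Starting from $j=0$, we recover all of $x$.
\end{proof}

\section{Combinatorial $R$ matrix and box-ball systems}\label{sec:comb}

Let $\cB_k=\{x\in\Z^n_{\ge0}\mid\sum_ix_i=k\}$. We regard $x\in\cB_k$ as an arrangement of $k$ balls on the sites of $\Z_n$. Replacing $(\times,/,+)$ in (\ref{eq:R}) by $(+,-,\min)$ gives
\begin{equation}\label{eq:combR}
\begin{gathered}
y'_i=y_{i+1}+N_{i-1}-N_i,\qquad x'=x+y-y',\\
N_i=\min_{0\le p\le n-1}\sum_{s=1}^p(x_{i+s}-y_{i+s+1}).
\end{gathered}
\end{equation}
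This is the combinatorial $R$ matrix, a bijection $\cB_k\times\cB_l\to\cB_l\times\cB_k$ whose inverse is given by the same rule \cite{NY,HHIKTT}. We denote it again by $R$. For $q\in B$, let $G^q_k$ be the law on $\cB_k$ proportional to $q^x$. Since $x+y=y'+x'$, the map $R$ sends $G^q_k\ot G^q_l$ to $G^q_l\ot G^q_k$. These laws appear in the study of randomized box-ball systems, for instance in \cite{KL}.

\begin{theorem}\label{th:comb}
Let $n\ge3$, and let $k\ne l$ be positive integers. Let $X$ and $Y$ be independent, with laws of full support on $\cB_k$ and $\cB_l$. Then the components of $R(X,Y)$ are independent if and only if $X\sim G^q_k$ and $Y\sim G^q_l$ for a common $q\in B$.
\end{theorem}

See Appendix \ref{app:b} for the proof.

\begin{remark}
The condition $n\ge3$ is needed. If $n=2$ and $k,l$ are even, the number of odd entries among $x_1,y_1$ is also conserved. This gives further solutions of full support, as in \cite{CS2}.
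\end{remark}

With $v_j\in\cB_k$ and $x_j\in\cB_l$, equation (\ref{eq:evol}) defines the box-ball system with box capacity $l$ and carrier capacity $k$. By \cite[Proposition 2.5]{HHIKTT}, any carrier becomes $ke_1$ after passing sufficiently many consecutive boxes in the state $le_1$. So the evolution is well defined for i.i.d.\ configurations whose marginal has full support, and (\ref{eq:past}) holds.

\begin{corollary}
Let $n\ge3$ and $k\ne l$. Consider an i.i.d.\ configuration whose marginal $\mu$ has full support on $\cB_l$. It is i.i.d.\ after one time step if and only if $\mu=G^q_l$ for some $q\in B$, and its law is then invariant.
\end{corollary}

\begin{proof}
Sufficiency and invariance are proved as in Theorem \ref{th:iid}. For necessity, note that the carriers form a stationary Markov chain. Its transition graph has one edge for each pair of a carrier and a box. In-degrees equal out-degrees because $R$ is a bijection, and every vertex leads to $ke_1$. The graph is therefore strongly connected. So $v_0$ has full support, and hence so does $\tilde x_0$.

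Put $\bar x_i=x_{-i}$. By Proposition \ref{pr:R}, $R(x,y)=(y',x')$ implies $R(\bar y,\bar x)=(\bar x',\bar y')$, and this identity passes to (\ref{eq:combR}). Thus the reflected carrier moves through the reflected outputs from right to left by the rule (\ref{eq:evol}). If the outputs are i.i.d., they contain arbitrarily long runs of $le_{-1}$, which reset this carrier. So (\ref{eq:future}) holds, $\tilde x_0$ and $v_1$ are independent, and Theorem \ref{th:comb} applies.
\end{proof}

\section{Summary}\label{sec:summary}

We have determined all product measures that the geometric $R$ matrix of type $A^{(1)}_{n-1}$ sends to product measures. Apart from the trivial case of equal constant levels, they are mixtures over the levels of one gamma or linear system. The main step was to show that a quotient of two tau functions is exponential in the discrete variables, by a Liouville theorem. The classification gives all i.i.d.\ invariant measures of the lattice system, and those of fixed level are Bernoulli in time. For the combinatorial $R$ matrix we have treated laws of full support only. Laws with smaller supports, and the $R$ matrices attached to rectangular tableaux with several rows, are not covered by our results.

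\appendix

\section{Proof of Proposition \ref{pr:stein}}\label{app:a}

For $\delta\in H$ write $c=C\delta$ and $V_\delta(\zeta)=\delta\cdot\zeta-\beta(\delta)$. Equation (\ref{eq:stein}) says that
\[
\hat\E[V_\delta(\zeta)f(\zeta)]=\hat\E\Bigl[\sum_ic_i\zeta_i\,\partial_if(\zeta)\Bigr]
\]
for polynomials $f$. For $f(\zeta)=e^{\sqrt{-1}\,s\cdot\zeta}$, both sides are analytic in $s\in\R^n$ by the exponential moment, and they have the same Taylor series at $s=0$. So the identity holds for these $f$, and by Fourier inversion for all smooth $f$ with compact support in $B$. Let $\Pi$ be the law of $\log\zeta$, and let $\partial_c$ be the derivative along $c$ in logarithmic coordinates. We have shown that
\begin{equation}\label{eq:dist}
\partial_c\Pi=-V_\delta\,\Pi
\end{equation}
in the sense of distributions.

We first find the support $\Sigma$ of $\zeta$. Put $K=C(H)$. If $c\neq0$, choose a smooth function $\Phi$ on $\R^n$ with $\partial_c\Phi=V_\delta$. By (\ref{eq:dist}), the measure $e^\Phi\Pi$ is invariant under translations along $c$. Hence
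\[
e^c\,\Sigma=\Sigma\qquad(c\in K).
\]
If $c=0$, then $V_\delta$ vanishes on $\Sigma$. Let $W$ be the linear span of the differences of points of $\Sigma$. Then $\ker C$ is orthogonal to $W+\R\one$, and therefore
\begin{equation}\label{eq:rank}
\dim(W+\R\one)\le n-\dim\ker C=\dim K+1 .
\end{equation}
If $C=0$, this gives $W\subset\R\one$. Two points of the same level cannot differ by a nonzero multiple of $\one$, so $\zeta$ is constant.

Now let $C\ne0$. Each $i\in\Z_n$ defines a linear form $c\mapsto c_i$ on $K$. Let $I_0$ be the set of indices whose form is zero. Group the other indices into blocks $I_1,\dots,I_d$ according to their forms, and write $c_{(k)}$ for the value of $c$ on $I_k$. Since $K\subset H$, we have $1\le\dim K\le d-1$.

Take any $x\in\Sigma$. Let $x^{(k)}$ be the vector that agrees with $x$ on $I_k$ and is zero elsewhere. For all $c\in K$,
\[
e^cx-x=\sum_{k=1}^d(e^{c_{(k)}}-1)\,x^{(k)}\in W .
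\]
The forms $c_{(k)}$ are distinct and nonzero, so the functions $e^{c_{(k)}}-1$ on $K$ are linearly independent. Hence every $x^{(k)}$ lies in $W$. With (\ref{eq:rank}) we get
\[
d\le\dim W\le\dim(W+\R\one)\le\dim K+1\le d,
\]
and equality holds throughout. Thus $x^{(1)},\dots,x^{(d)}$ is a basis of $W$, and $\one\in W$. It follows that $I_0$ is empty and that $x$ is constant on each block. Moreover $K$ consists of all vectors in $H$ that are constant on blocks. The group $e^K$ acts transitively on the vectors of a given level that are constant on blocks, and (1) follows.

It remains to find the density. Put $\delta_{(k)}=\sum_{i\in I_k}\delta_i$, so that $\delta\cdot\zeta=\sum_k\delta_{(k)}z_k$ on $\Sigma$. Let $c'=C\delta'$. Applying $\partial_c\partial_{c'}=\partial_{c'}\partial_c$ to $\Pi$ and using (\ref{eq:dist}), we get $\partial_{c'}V_\delta=\partial_cV_{\delta'}$ on $\Sigma$. The functions $z_1,\dots,z_d$ on $\Sigma$ are linearly independent, so
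\[
c'_{(k)}\delta_{(k)}=c_{(k)}\delta'_{(k)}\qquad(1\le k\le d).
\]
For each $k$ choose $\delta'$ with $\delta'_{(k)}\ne0$. This shows that $c_{(k)}=s_k\delta_{(k)}$ with constants $s_k$. The vector $(\delta_{(k)})_k$ is an arbitrary vector with sum zero, while $\sum_k|I_k|c_{(k)}=0$. Hence $|I_k|s_k$ does not depend on $k$. It is nonzero because $C\neq0$, and we call it $1/\omega$. Then $\delta_{(k)}=\omega|I_k|c_{(k)}$.

If $c=0$, then $\delta\cdot\zeta=0$ on $\Sigma$, and so $\beta(\delta)=0$. Therefore $\beta(\delta)=\sum_k\alpha_kc_{(k)}$ for some $\alpha\in\R^d$. On $\Sigma$ we now have, for all $\delta\in H$,
\[
V_\delta=\partial_c\Phi,\qquad\Phi=\sum_k\bigl(\omega|I_k|z_k-\alpha_k\log z_k\bigr).
\]
By (\ref{eq:dist}), the measure $e^\Phi\Pi$ on the affine space $\log\Sigma$ is translation invariant. This proves (2). The partition, $\omega$ and $\alpha$ were read off from $C$ and $\beta$ alone.\hfill$\square$

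\section{Proof of Theorem \ref{th:comb}}\label{app:b}

Only necessity remains to be shown. Since $R$ is a bijection, the outputs also have full support. Let $f,g,g',f'$ be the logarithms of the mass functions of $X,Y,Y',X'$. Independence means that
\begin{equation}\label{eq:add}
f(x)+g(y)=g'(y')+f'(x')\quad\text{whenever }R(x,y)=(y',x').
\end{equation}
We show that the four functions are affine with a common linear part. By passing to the inverse map if necessary, we may assume $k>l$. We are free to subtract one linear function from all four.

Define $\sigma$ by $(\sigma y)_i=y_{i+1}$, so that $\sigma e_i=e_{i-1}$. For $z\in\cB_{k-l}$ and $y\in\cB_l$, formula (\ref{eq:combR}) gives
\begin{align*}
R(z+\sigma y,\ y)&=(\sigma y,\ z+y),\\
R(z+\sigma y-e_j+e_{j-1},\ y)&=(\sigma y-e_j+e_{j-1},\ z+y)\qquad\text{if }z_j=0,\ y_{j+1}\ge1 .
\end{align*}
Indeed, all $N_i$ vanish in the first case, and in the second the only nonzero one is $N_{j-1}=-1$. Put $D_jf(w)=f(w+e_{j-1})-f(w+e_j)$, and define $D_jg'$ similarly. The first relation, and the difference of the two, give
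\begin{align}
f(z+\sigma y)-f'(z+y)&=g'(\sigma y)-g(y)=:\varphi(y),\label{eq:one}\\
D_jf(z+v)&=D_jg'(v)\qquad(z_j=0,\ v\in\cB_{l-1}).\label{eq:two}
\end{align}
We claim that $f$ is affine.

Suppose first that $k-l=1$. By (\ref{eq:two}), for $v\in\cB_{k-2}$ the value $D_jf(v+e_i)$ is the same for all $i\ne j$. Second differences commute, so
\[
D_jf(v+e_j)-D_jf(v+e_{j+1})=D_{j+1}f(v+e_{j-1})-D_{j+1}f(v+e_j).
\]
The right side is zero, because $n\ge3$ makes both $j-1$ and $j$ different from $j+1$. Thus $D_jf(v+e_i)$ is the same for all $i$, and $D_jf$ is constant on $\cB_{k-1}$. These constants sum to zero over $j$, so $f$ is affine.

Suppose next that $k-l\ge2$. Take $z^\circ\in\cB_{k-l-1}$ and $y^\circ\in\cB_{l-1}$, and put $w=z^\circ+\sigma y^\circ$. Apply (\ref{eq:one}) to $(z^\circ+e_j,\,y^\circ+e_i)$ and to $(z^\circ+e_i,\,y^\circ+e_j)$, and subtract:
\[
f(w+e_j+e_{i-1})-f(w+e_i+e_{j-1})=\varphi(y^\circ+e_i)-\varphi(y^\circ+e_j).
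\]
Two elements of $\cB_{k-2}$ that differ by moving one ball can be written with the same $y^\circ$, since $l-1\le k-3$. So the left side does not depend on $w$, and it has the form $t_i-t_j$. Choose $\alpha\in\R^n$ with $\alpha_{i-1}-\alpha_i=t_i-\frac1n\sum_jt_j$, and subtract $\alpha\cdot x$ from the four functions. The left side becomes zero.

Now $f$ is unchanged when one ball moves a step forward and another a step back. Such moves bring any $x$ to $(k-1)e_0+e_{s(x)}$, where $s(x)=\sum_iix_i\in\Z_n$. Hence $f(x)=h(s(x))$ for some function $h$ on $\Z_n$. Fix $j$ and $v$ in (\ref{eq:two}). As $z$ varies subject to $z_j=0$, the residue $s(z)$ runs through $(k-l)(n-2)+1\ge n$ consecutive values. So $h(s-1)-h(s)$ is the same for all $s\in\Z_n$, and $h$ is constant. This proves the claim.

We may therefore assume that $f$ is constant. Then $g'$ is constant by (\ref{eq:two}), and (\ref{eq:one}) says that $f'(z+y)-g(y)$ is constant. Since $k-l\ge1$, any ball of an element of $\cB_k$ can be counted in $z$ and moved to any site. Hence $f'$ is constant, and so is $g$.\hfill$\square$

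\begin{thebibliography}{99}

\bibitem{BN} K. B. Bao and C. Noack, Characterizations of the generalized inverse Gaussian, asymmetric Laplace, and shifted (truncated) exponential laws via independence properties, arXiv:2107.01394.

\bibitem{Bi} G. Birkhoff, Extensions of Jentzsch's theorem, Trans. Amer. Math. Soc. {\bf 85} (1957) 219--227.

\bibitem{CGS} I. Corwin, Y. Gu and E. Sorensen, Periodic Pitman transforms and jointly invariant measures, arXiv:2409.03613.

\bibitem{CS1} D. A. Croydon and M. Sasada, Detailed balance and invariant measures for discrete KdV- and Toda-type systems, arXiv:2007.06203.

\bibitem{CS2} D. A. Croydon and M. Sasada, Duality between box-ball systems of finite box and/or carrier capacity, arXiv:1905.00189.

\bibitem{E} E. R. Engel, B. J. Kra-Caskey, O. Lazorenko, C. H. Maia de Oliveira, E. Sorensen, I. Wong, R. Xu and X. Zhang, The discrete periodic Pitman transform: invariances, braid relations, and Burke properties, arXiv:2508.05603.

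\bibitem{G} Y. Gyotoku, The independence-preserving property and planar web geometry, arXiv:2607.20646.

\bibitem{HHIKTT} G. Hatayama, K. Hikami, R. Inoue, A. Kuniba, T. Takagi and T. Tokihiro, The $A^{(1)}_M$ automata related to crystals of symmetric tensors, J. Math. Phys. {\bf 42} (2001) 274--308; numbering as in arXiv:math/9912209.

\bibitem{KNY} K. Kajiwara, M. Noumi and Y. Yamada, Discrete dynamical systems with $W(A^{(1)}_{m-1}\times A^{(1)}_{n-1})$ symmetry, Lett. Math. Phys. {\bf 60} (2002) 211--219.

\bibitem{KLPW} B. Ko{\l}odziejek, G. Letac, M. Piccioni and J. Weso{\l}owski, Probability laws associated to the independence preserving quadrirational Yang--Baxter maps -- the ultimate case, arXiv:2501.17007.

\bibitem{KW} A. E. Koudou and J. Weso{\l}owski, Independence preserving property of Kummer laws, Bernoulli {\bf 31} (2025).

\bibitem{KL} A. Kuniba and H. Lyu, Large deviations and one-sided scaling limit of randomized multicolor box-ball system, arXiv:1808.08074.

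\bibitem{LP} T. Lam and P. Pylyavskyy, Total positivity in loop groups, I: Whirls and curls, Adv. Math. {\bf 230} (2012) 1222--1271.

\bibitem{LPW} G. Letac, M. Piccioni and J. Weso{\l}owski, GIG random matrices and a Yang--Baxter extension of the Matsumoto--Yor property, arXiv:2602.12713.

\bibitem{LW1} G. Letac and J. Weso{\l}owski, An independence property for the product of GIG and gamma laws, Ann. Probab. {\bf 28} (2000) 1371--1383.

\bibitem{LW2} G. Letac and J. Weso{\l}owski, About an extension of the Matsumoto--Yor property, Ann. Inst. Henri Poincar\'e Probab. Stat. {\bf 60} (2024).

\bibitem{NY} A. Nakayashiki and Y. Yamada, Kostka polynomials and energy functions in solvable lattice models, Selecta Math. (N.S.) {\bf 3} (1997) 547--599.

\bibitem{SU} M. Sasada and R. Uozumi, Yang--Baxter maps and independence preserving property, arXiv:2212.00963.

\bibitem{Y} Y. Yamada, A birational representation of Weyl group, combinatorial $R$-matrix and discrete Toda equation, in \emph{Physics and Combinatorics 2000}, World Scientific (2001) 305--319.

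\end{thebibliography}

\end{document}
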